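\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm (\roman*)}}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathsf{d}^\star}

\begin{document}
\title[Mean Li--Yorke chaos and distributional chaos]{Mean Li--Yorke chaos, distributional chaos, and the geometry of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

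\begin{abstract}
Given a Banach space $X$, we study whether every mean Li--Yorke chaotic operator on $X$ is distributionally chaotic. Bernardes, Bonilla, and Peris asked whether this implication can fail, and Li and Li recently found an operator for which it does. We show that the answer depends on the geometry of $X$. The implication holds if $X$ has nontrivial type or embeds into an $L^1$-space. It fails on every space without finite cotype, and also on a reflexive space of cotype $4$.

In particular, the problem is settled for the classical spaces: the implication holds on $\ell^p$ and $L^p$ for all $1\le p<\infty$, and it fails on $c_0$ and on every infinite-dimensional $C(K)$. The positive results come from sharp estimates on a submeasure of the return sets to the neighborhoods of infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a real or complex Banach space and $T$ is a bounded linear operator on $X$. An orbit of $T$ can be large on average for two reasons: it may be large at most times, or very large at a few times. Distributional chaos requires the first behavior, while mean Li--Yorke chaos allows both. Bernardes, Bonilla, and Peris asked in \cite[Question 16]{BBP} whether there is an operator, on a Banach or Hilbert space, which is mean Li--Yorke chaotic but not distributionally chaotic. A Banach space example has recently been given by Li and Li \cite{LL}. There remains the problem of deciding \emph{on which spaces} such an operator exists, starting with the classical ones.

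We prove the following:
\begin{enumerate}
\item If $X$ has nontrivial type, or is isomorphic to a subspace of an $L^1$-space, then every mean Li--Yorke chaotic operator on $X$ is distributionally chaotic (see Theorem \ref{thm:main}).
\item If $X$ does not have finite cotype, then some nuclear perturbation of the identity on $X$ is mean Li--Yorke chaotic and not distributionally chaotic (see Theorem \ref{thm:nocotype}).
\item Such an operator exists also on a separable reflexive space of cotype $4$ (see Theorem \ref{thm:cotype}).
\end{enumerate}
Hence the implication holds on $\ell^p$, $L^p$, and the Hardy spaces $H^p$ for $1\le p<\infty$, and on all uniformly convex spaces. It fails on $c_0$, $\ell^\infty$, and every infinite-dimensional $C(K)$. Among the spaces with trivial type and finite cotype both answers occur, by (i) and (iii). We do not obtain a geometric characterization within that class.

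Our approach partly resembles the method of Leonetti \cite[Section 5]{Leo}. There, return sets are measured by a lower semicontinuous submeasure, and Baire category produces orbits which converge to a prescribed point, or to infinity, along a large set of times. Large return sets are passed from one vector to another by moving along an orbit and by adding vectors. Here, we study the \emph{rate} at which the submeasure of the return sets to $\{y:\|y\|>\lambda\}$ decays, and we add many translates of one orbit, chosen at random. The latter device goes back to the maximal principles of Stein \cite{Stein} and Nikishin \cite{Nik}.

\subsection{Preliminaries on submeasures}
Let $\omega$ be the set of nonnegative integers. For each $S\subseteq\omega$, define
$$
\varphi(S):=\sup_{N\ge 1}\frac{|S\cap[0,N)|}{N}
\quad\text{ and }\quad
\ud(S):=\limsup_{N\to\infty}\frac{|S\cap[0,N)|}{N}.
$$
Then $\varphi$ is a submeasure which is lower semicontinuous, that is, $\varphi(S)$ is the supremum of $\varphi(F)$ over the finite sets $F\subseteq S$. In addition, $\ud(S)=\inf_k\varphi(S\setminus[0,k))$. The return set of $x\in X$ to $U\subseteq X$ is $N(x,U):=\{n\in\omega:T^nx\in U\}$.

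\subsection{The two notions of chaos}
A vector $u\in X$ is \emph{absolutely mean semi-irregular} if
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\|T^nu\|=0<\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\|T^nu\|.
$$
The operator $T$ is \emph{mean Li--Yorke chaotic} if there is an uncountable set whose nonzero differences are all absolutely mean semi-irregular. By taking scalar multiples, this is equivalent to the existence of one such vector.

Similarly, $T$ is \emph{distributionally chaotic} if there is an uncountable set whose nonzero differences $u$ all satisfy
\begin{equation}\label{eq:DC}
\forall \varepsilon>0,\ \ud(\{n:\|T^nu\|<\varepsilon\})=1
\quad\text{ and }\quad
\exists \varepsilon>0,\ \ud(\{n:\|T^nu\|\ge\varepsilon\})=1.
\end{equation}
The orbit of $x$ is \emph{distributionally near to $0$} if $\lim_{n\in A}T^nx=0$ for some $A\subseteq \omega$ with $\ud(A)=1$. It is \emph{distributionally unbounded} if $\lim_{n\in B}\|T^nx\|=\infty$ for some $B\subseteq \omega$ with $\ud(B)=1$. If both hold, $x$ is \emph{distributionally irregular}, and its scalar multiples witness that $T$ is distributionally chaotic.

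Given $q>0$, the operator $T$ is \emph{$q$-absolutely Ces\`aro bounded} if there exists $K>0$ such that
\begin{equation}\label{eq:ACB}
\frac1N\sum_{n<N}\|T^ny\|^q\le K\|y\|^q
\quad\text{ for all }y\in X\text{ and }N\ge1.
\end{equation}
We omit $q$ if $q=1$. We will need two results from \cite[Corollary 6 and Theorem 9]{BBP}:
\begin{enumerate}[label={\rm (\textsc{b}\arabic*)}]
\item\label{B1} an absolutely Ces\`aro bounded operator is not mean Li--Yorke chaotic;
\item\label{B2} if $T$ is not absolutely Ces\`aro bounded and the vectors with orbit convergent to $0$ are dense, then $T$ is mean Li--Yorke chaotic.
\end{enumerate}

\subsection{Earlier work}
On compact metric spaces, mean Li--Yorke chaos coincides with distributional chaos of type $2$, see \cite{Dow}. For operators on Banach spaces the latter coincides with distributional chaos, and it does not imply mean Li--Yorke chaos, see \cite{BBPW} and \cite[Example 13]{BBP}. Saavedra \cite{Saa} obtained the opposite separation for generic averaging schemes in place of the Ces\`aro means.

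The closest work is that of Li and Li \cite{LL}. Besides their counterexample, they give conditions under which dense mean Li--Yorke chaos implies dense distributional chaos, and they study the growth of the powers of mean-L-stable operators. This hypothesis is of the same nature as Definition \ref{defi:w} below. Accordingly, we claim no priority for the preliminary Section \ref{sec:basic}, for the case $p=1$ of Theorem \ref{thm:weak}, or for the case of Hilbert spaces.

Averaging along orbits has also been used to study operators which are already known to be absolutely Ces\`aro bounded. On Hilbert spaces they are $2$-absolutely Ces\`aro bounded \cite[Section 4]{CCEL}. On $L^p$ they are $p$-absolutely Ces\`aro bounded if they are positive \cite{AAC}. Their growth under type and cotype assumptions is studied in \cite{Arn, Cuny}. Here, absolute Ces\`aro boundedness is a conclusion.

\subsection{Plan}
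In Section \ref{sec:basic} we introduce boundedness in density and show that its failure gives a comeager set of distributionally unbounded orbits. In Section \ref{sec:random} we prove the decay estimates for spaces of type $p$ (Theorem \ref{thm:weak}) and for subspaces of $L^p$ (Theorem \ref{thm:Lp}), and we deduce the positive results. The counterexamples are constructed in Section \ref{sec:counter}.

\subsection{Notations}
Intervals of times are intervals of integers, unless a continuous parameter is involved. The \emph{components} of a finite set $O\subseteq\omega$ are the maximal intervals contained in $O$. We set $\tau:=\max\{2,\|T\|\}$, and $(\varepsilon_m)$ denotes a sequence of independent random signs.

The space $X$ has \emph{type} $p\in[1,2]$ if $\EE\|\sum\varepsilon_mx_m\|^p\le C\sum\|x_m\|^p$ for some $C$ and all finite families $(x_m)$. It has \emph{cotype} $r\in[2,\infty)$ if $(\sum\|x_m\|^r)^{1/r}\le C\,\EE\|\sum\varepsilon_mx_m\|$. The type is \emph{nontrivial} if $p>1$. We use freely the inequalities of Khintchine and Kahane, for all exponents in $(0,\infty)$, see \cite{DJT}.

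\section{Basic properties of boundedness in density}\label{sec:basic}

\begin{defi}\label{defi:w}
For each $\lambda>0$, define
$$
w(\lambda):=\sup\big\{\varphi(\{n\in\omega:\|T^nx\|>\lambda\}):\ \|x\|\le1\big\}.
$$
We say that $T$ is \textbf{bounded in density} if $w(\lambda)\to0$ as $\lambda\to\infty$.
\end{defi}

The function $w$ is nonincreasing. By translating along the orbit, if $J=[a,b)$ and $\|T^ax\|\le t$, then
\begin{equation}\label{eq:translate}
|\{n\in J:\|T^nx\|>\lambda\}|\le w(\lambda/t)\,|J|.
\end{equation}
The next lemma is a stopping time argument in the style of John and Nirenberg \cite{JN}.

\begin{lem}\label{lem:submult}
We have $w(\tau\lambda\lambda')\le w(\lambda)w(\lambda')$ for all $\lambda,\lambda'\ge1$.
\end{lem}
\begin{proof}
Fix $\|x\|\le1$ and $N\ge 1$, and let $O:=\{n<N:\|T^nx\|>\lambda\}$. Then $|O|\le w(\lambda)N$ and $0\notin O$. If $[a,b)$ is a component of $O$, then $\|T^{a-1}x\|\le\lambda$, so that $\|T^ax\|\le\tau\lambda$. Applying \eqref{eq:translate} to each component, we see that at most $w(\lambda')|O|$ integers $n<N$ satisfy $\|T^nx\|>\tau\lambda\lambda'$.
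\end{proof}

\begin{cor}\label{cor:decay}
The following hold\textup{:}
\begin{enumerate}
\item If $w(\lambda_0)<(\tau\lambda_0)^{-p}$ for some $\lambda_0\ge1$ and $p\ge0$, then $w(\lambda)=O(\lambda^{-r})$ for some $r>p$\textup{;}
\item If $w(\lambda)=O(\lambda^{-r})$, then $T$ is $q$-absolutely Ces\`aro bounded for all $q\in(0,r)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Pick $r>p$ with $w(\lambda_0)\le(\tau\lambda_0)^{-r}$. Lemma \ref{lem:submult} gives $w((\tau\lambda_0)^k)\le(\tau\lambda_0)^{-rk}$ for all $k\ge1$, and $w$ is monotone.

(ii) Inequality \eqref{eq:ACB} holds with $K=\int_0^\infty q\lambda^{q-1}w(\lambda)\,d\lambda$.
\end{proof}

We now record the category argument, in the form used in \cite[Section 5]{Leo}. For the upper asymptotic density, its consequences go back to \cite{BBMP}.

\begin{lem}\label{lem:Gdelta}
Let $(U_k:k\ge1)$ be a decreasing sequence of open subsets of $X$. Then the sets
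$$
V_k:=\{y\in X:\varphi(N(y,U_k)\setminus[0,k))>1-1/k\}
$$
are open. If $y\in\bigcap_kV_k$, there is $A\subseteq\omega$ with $\ud(A)=1$ such that $A\setminus N(y,U_k)$ is finite for all $k$.
\end{lem}
\begin{proof}
By lower semicontinuity, $y\in V_k$ if and only if there is a finite set $F_k\subseteq N(y,U_k)\setminus[0,k)$ with $\varphi(F_k)>1-1/k$. This is an open condition. For the second part, take $A:=\bigcup_kF_k$.
\end{proof}

\begin{prop}\label{prop:baire}
If $T$ is bounded in density, then no orbit is distributionally unbounded. Otherwise, the set of vectors with distributionally unbounded orbit is comeager.
\end{prop}
\begin{proof}
The first part is clear. Suppose that $T$ is not bounded in density. By Corollary \ref{cor:decay}(i) with $p=0$, we have $w(\lambda)=1$ for all $\lambda\ge1$. It is enough to show that the sets $V_k$ associated with $U_k:=\{y:\|y\|>k\}$ are dense.

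Fix $y\in X$, $\delta>0$, and $k\ge1$. There are $x$ with $\|x\|\le\delta$ and $N\ge 1$ such that the set
$$
D:=\{n<N:\|T^nx\|>\max\{4k^2,\delta\tau^k\}\}
$$
has more than $(1-\frac1{2k})N$ elements. Note that $D\cap[0,k)=\emptyset$. For each $n\in D$, at most one $j\in[0,2k)$ satisfies $\|T^n(y+\frac j{2k}x)\|\le k$. Hence there is $j\in[0,2k)$ such that $N(y+\frac j{2k}x,U_k)$ contains at least $(1-\frac1{2k})|D|>(1-\frac1k)N$ elements of $D$. Thus $y+\frac j{2k}x\in V_k$.
\end{proof}

\section{Return sets and random sums}\label{sec:random}

Given $x\in X$, write $u_m:=T^mx$. For a finitely supported $\mu:\omega\to[0,\infty)$, let $(\xi_m)$ be independent Poisson variables with means $\mu(m)$, independent of the signs, and define the random vector
$$
y_\mu:=\sum\nolimits_m\varepsilon_m\sqrt{\xi_m}\,u_m .
$$
We will often use that $\xi_m^{p/2}\le\xi_m$ for $0<p\le2$, since $\xi_m$ is an integer.

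\subsection{Spaces of type $p$}
If the orbit of $x$ is large on a sparse set of times, then the orbit of a suitable $y_\mu$ is large on a fixed proportion of times. This gives the following lower bound.

\begin{lem}\label{lem:spread}
Suppose that $T$ satisfies \eqref{eq:ACB}. Let $S,E$ be nonempty subsets of an interval $J$ with $\max S\le\min E$, and suppose that $\|u_m\|>\lambda$ for all $m\in E$. Then $\mu:=\one_S/|E|$ satisfies
$$
\EE\|y_\mu\|^q\ge\frac{\lambda^q|S|}{4K|J|}.
$$
\end{lem}
\begin{proof}
For each $n<|J|$, put $\alpha_n:=|\{m\in S:m+n\in E\}|/|E|$. Then $\alpha_n\le1$ and $\sum_n\alpha_n=|S|$. With probability $1-e^{-\alpha_n}\ge\alpha_n/2$, there is $m\in S$ with $m+n\in E$ and $\xi_m\ge1$. In that case, whatever the other signs are, at least one of the two values of $\varepsilon_m$ gives $\|T^ny_\mu\|>\lambda$. Therefore
$$
\frac{\lambda^q|S|}4\le\sum_{n<|J|}\EE\|T^ny_\mu\|^q\le K|J|\,\EE\|y_\mu\|^q .\qedhere
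$$
\end{proof}

\begin{lem}\label{lem:half}
If $0<\eta<w(\lambda)$, there exist $x$ with $\|x\|\le1$, an integer $N\ge1$, and $E\subseteq[\lfloor N/2\rfloor,N)$ such that $|E|\ge\eta N/2$ and $\|u_m\|>\lambda$ for all $m\in E$.
\end{lem}
\begin{proof}
Pick $x$ in the unit ball such that $D:=\{m:\|u_m\|>\lambda\}$ satisfies $\varphi(D)>\eta$. Let $N$ be the least integer with $|D\cap[0,N)|>\eta N$, and set $E:=D\cap[\lfloor N/2\rfloor,N)$.
\end{proof}

\begin{thm}\label{thm:weak}
Suppose that $X$ has type $p\in[1,2]$ and that $T$ is bounded in density. Then $w(\lambda)=O(\lambda^{-p})$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:decay}, inequality \eqref{eq:ACB} holds for some $q\in(0,1]$. Fix $\lambda_0\ge1$ with $w(\lambda_0)\le1/2$. Given $0<\eta<w(\lambda)$, pick $x,N,E$ as in Lemma \ref{lem:half}, and define
$$
S:=\{m\le\lfloor N/2\rfloor:\|u_m\|\le\lambda_0\}.
$$
Then $N/4\le|S|\le N$. Set $\mu:=\one_S/|E|$. By the type inequality,
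$$
\EE\|y_\mu\|^p\le C\sum\nolimits_m\mu(m)\|u_m\|^p\le 2C\lambda_0^p/\eta.
$$
Together with Lemma \ref{lem:spread}, this gives $\lambda^q/(16K)\le(2C\lambda_0^p/\eta)^{q/p}$. Hence $\eta\le C'\lambda^{-p}$, where $C'$ does not depend on $\eta$ and $\lambda$.
\end{proof}

\subsection{Subspaces of $L^p$}
For $p=1$, Theorem \ref{thm:weak} falls just short of absolute Ces\`aro boundedness. In subspaces of $L^p$ the exponent improves, because of a concavity property of the random sums. If $X\subseteq L^p(\Omega)$ and $x\in X$ is fixed, define
$$
\Phi(\mu):=\EE\int_\Omega\Big(\sum\nolimits_m\xi_m|u_m|^2\Big)^{p/2}.
$$

\begin{lem}\label{lem:concave}
Suppose that $1\le p\le2$. Then\textup{:}
\begin{enumerate}
\item $\EE\|y_\mu\|^p\le\Phi(\mu)\le\sum_m\mu(m)\|u_m\|^p$\textup{;}
\item $\Phi(\sum_j\theta_j\mu_j)\ge\sum_j\theta_j\Phi(\mu_j)$ for every finite family of reals $\theta_j\ge0$ with $\sum_j\theta_j\le1$\textup{;}
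\item If $B$ is a random set with $\PP(m\in B)\ge\kappa$ whenever $\mu(m)>0$, then $\EE\,\Phi(\mu\one_B)\ge\kappa\,\Phi(\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (i) follows from Jensen's inequality and the subadditivity of $z\mapsto z^{p/2}$. If $p=2$, then $\Phi$ is linear and the other items are clear. If $p<2$, there is $c_p>0$ such that $z^{p/2}=c_p\int_0^\infty(1-e^{-sz})s^{-1-p/2}\,ds$ for all $z\ge0$. The formula for the Laplace transform of a Poisson variable then gives
$$
\Phi(\mu)=c_p\int_\Omega\int_0^\infty\chi\Big(\sum\nolimits_m\mu(m)h_m\Big)\frac{ds}{s^{1+p/2}},
$$
where $\chi(z):=1-e^{-z}$ and $h_m:=1-e^{-s|u_m|^2}\ge0$. Since $\chi$ is concave and $\chi(0)=0$, we obtain (ii). For (iii), fix $s$ and a point of $\Omega$, and write $\sum_{m\in B}\mu(m)h_m=\theta z$, where $z:=\sum_m\mu(m)h_m$. If $z>0$, then $\theta\in[0,1]$ and $\EE\theta\ge\kappa$, so that $\EE\chi(\theta z)\ge\EE\theta\cdot\chi(z)\ge\kappa\chi(z)$.
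\end{proof}

\begin{thm}\label{thm:Lp}
Suppose that $X$ is isomorphic to a subspace of $L^p(\Omega)$, where $1\le p\le2$, and that $T$ is bounded in density. Then $w(\lambda)=O(\lambda^{-r})$ for some $r>p$.
\end{thm}
\begin{proof}
We may assume that $X\subseteq L^p(\Omega)$. Suppose that the conclusion fails. Since $X$ has type $p$, Corollary \ref{cor:decay} and Theorem \ref{thm:weak} provide $A\ge1$ such that
\begin{equation}\label{eq:twosided}
(\tau\lambda)^{-p}\le w(\lambda)\le A\lambda^{-p}\quad\text{ for all }\lambda\ge1.
\end{equation}
In addition, \eqref{eq:ACB} holds with $q=1/2$. Fix $\lambda_0\ge1$ with $w(\lambda_0)\le1/2$. In this proof, the constants implied by $\lesssim$ and $\gtrsim$ depend only on $T$ and $p$.

Fix an integer $G\ge1$, and define
$$
t_g:=(8A)^{1/p}(\lambda_0\tau)^g\quad(g\ge1),\qquad\lambda:=t_{G+1},\qquad M:=\lambda^p.
$$
By \eqref{eq:twosided} and Lemma \ref{lem:half}, there are $x$ in the unit ball, $N\ge1$, and $E\subseteq[\lfloor N/2\rfloor,N)$ such that $\|u_m\|>\lambda$ on $E$ and $|E|\ge cN/M$, where $c:=\tau^{-p}/4$. Put $\rho:=1/|E|$.

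\begin{claim}\label{claim:levels}
For each $g\in\{1,\ldots,G\}$, there is a set $H_g\subseteq[N/4,N)$ such that
$$
t_g<\|u_m\|\le t_{g+1}\ \text{ for all }m\in H_g,\qquad\rho|H_g|\lesssim M/t_g^p,\qquad\Phi(\rho\one_{H_g})\gtrsim M.
$$
\end{claim}
\begin{proof}
Write $t:=t_g$ and $O:=\{m<N:\|u_m\|>t\}$. Then $E\subseteq O$ and $|O|\le ANt^{-p}\le N/8$. Set $\beta:=c/(2A)$, and call a component $J$ of $O$ \emph{rich} if $|E\cap J|\ge\beta t^p|J|/M$. The other components contain altogether at most $\beta t^p|O|/M\le|E|/2$ points of $E$. Hence the rich components contain at least half of $E$. Each of them meets $E$ and has length at most $N/8$, so it is contained in $[N/4,N)$.

Let $J=[a,b)$ be rich, and note that $\|u_a\|\le\tau t\le\lambda$. Set $\kappa:=\beta/(4A\tau^p)$ and $J':=[a,a+\lceil\kappa|J|\rceil)$. If $|J'|=1$, then $E\cap J'=\emptyset$. Otherwise $|J'|\le2\kappa|J|$, and \eqref{eq:translate} gives
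$$
|E\cap J'|\le\frac{A\tau^pt^p}{M}\cdot2\kappa|J|\le\frac{|E\cap J|}2 .
$$
In both cases, $E_J:=(E\cap J)\setminus J'$ has at least $|E\cap J|/2$ elements. Again by \eqref{eq:translate}, the set $S_J:=\{m\in J':\|u_m\|\le\lambda_0\tau t\}$ has at least $\kappa|J|/2$ elements. Define $\mu_J:=\one_{S_J}/|E_J|$. By Lemma \ref{lem:spread} and Lemma \ref{lem:concave}(i),
$$
\Phi(\mu_J)\ge\big(\EE\|y_{\mu_J}\|^{1/2}\big)^{2p}\gtrsim M .
$$

Let $H_g\subseteq O$ be the union of the sets $S_J$, with $J$ rich. The first two properties are clear. Lastly, the weights $\theta_J:=|E_J|/|E|$ have sum in $[1/4,1]$, and $\sum_J\theta_J\mu_J=\rho\one_{H_g}$. The third property follows from Lemma \ref{lem:concave}(ii).
\end{proof}

Now, let $S:=\{m\le N/4:\|u_m\|\le\lambda_0\}$, so that $N/8\le|S|\le N$, and set $\mu:=\rho\one_S$. Let $n$ be uniformly distributed on $[0,N)$ and independent of $(\xi_m)$ and $(\varepsilon_m)$. By \eqref{eq:ACB} and Lemma \ref{lem:concave}(i),
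\begin{equation}\label{eq:upper}
\EE\|T^ny_\mu\|^{1/2}\le K\,\EE\|y_\mu\|^{1/2}\le K(\rho|S|\lambda_0^p)^{1/(2p)}\lesssim\lambda^{1/2}.
\end{equation}
To obtain a lower bound, define the random variables
$$
Q:=\int_\Omega\Big(\sum_{m\in S}\xi_m|u_{m+n}|^2\Big)^{p/2}
\quad\text{ and }\quad
Q_g:=\int_\Omega\Big(\sum_{m\in S,\ m+n\in H_g}\xi_m|u_{m+n}|^2\Big)^{p/2}.
$$
Each element of $H_g$ belongs to $S+n$ with probability $|S|/N\ge1/8$. Hence Lemma \ref{lem:concave}(iii) and Claim \ref{claim:levels} give $\EE Q_g\gtrsim M$. On the other hand, conditionally on $n$, the variable $Q_g$ is at most $t_{g+1}^p$ times a Poisson variable with mean $\lesssim M/t_g^p$. Since $M/t_g^p\ge1$, we get $\EE Q_g^2\lesssim M^2$. Setting $s:=1/(2p)$, H\"older's inequality yields
$$
\EE Q_g^s\ge\frac{(\EE Q_g)^{2-s}}{(\EE Q_g^2)^{1-s}}\gtrsim M^s=\lambda^{1/2}.
$$

The sets $H_g$ are pairwise disjoint and $p/2\le1$. By the reverse Minkowski inequality in $L^{p/2}$, we have $Q^{2/p}\ge\sum_gQ_g^{2/p}$, that is, $Q^{4s}\ge\sum_gQ_g^{4s}$. By convexity, it follows that $Q^s\ge G^{-3/4}\sum_gQ_g^s$. The inequalities of Khintchine and Kahane, applied conditionally on $n$ and $(\xi_m)$, now give
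$$
\EE\|T^ny_\mu\|^{1/2}\gtrsim\EE Q^s\gtrsim G^{1/4}\lambda^{1/2}.
$$
This contradicts \eqref{eq:upper} if $G$ is sufficiently large.
\end{proof}

\begin{rmk}
In particular, if $1\le p\le2$, every absolutely Ces\`aro bounded operator on $L^p$ is $r$-absolutely Ces\`aro bounded for some $r>p$. For $1<p\le 2$, this removes the positivity assumption from the result of \cite{AAC} recalled in the Introduction.
\end{rmk}

\subsection{Applications to chaos}

\begin{thm}\label{thm:equivalence}
Suppose that $X$ has nontrivial type or is isomorphic to a subspace of an $L^1$-space. Then the following are equivalent\textup{:}
\begin{enumerate}
\item $T$ is not absolutely Ces\`aro bounded\textup{;}
\item $T$ is not bounded in density\textup{;}
\item some orbit is distributionally unbounded\textup{;}
\item the set of vectors with distributionally unbounded orbit is comeager.
\end{enumerate}
\end{thm}
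\begin{proof}
We may assume that $X\ne\{0\}$. The last three conditions are equivalent by Proposition \ref{prop:baire}. If $T$ is absolutely Ces\`aro bounded, then $w(\lambda)\le K/\lambda$ by Markov's inequality. Conversely, if $T$ is bounded in density, then $w(\lambda)=O(\lambda^{-r})$ for some $r>1$, by Theorem \ref{thm:weak} or Theorem \ref{thm:Lp}. We conclude by Corollary \ref{cor:decay}(ii).
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be as in Theorem \ref{thm:equivalence}. Then every absolutely mean semi-irregular vector is a limit of distributionally irregular vectors. In particular, every mean Li--Yorke chaotic operator on $X$ is distributionally chaotic.
\end{thm}
\begin{proof}
Let $u$ be absolutely mean semi-irregular, and let $X_0$ be the closed linear span of its orbit. The hypothesis on $X$ passes to $X_0$. By \ref{B1}, the restriction of $T$ to $X_0$ is not absolutely Ces\`aro bounded. Hence, by Theorem \ref{thm:equivalence}, a comeager set of vectors of $X_0$ have distributionally unbounded orbit.

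If $y=P(T)u$ for some polynomial $P$, then $\|T^ny\|\le\|P(T)\|\,\|T^nu\|$ for all $n$. By Markov's inequality, $\ud(N(y,U_k))=1$ for all $k\ge1$, where $U_k:=\{z\in X_0:\|z\|<1/k\}$. Such vectors $y$ are dense in $X_0$. By Lemma \ref{lem:Gdelta}, a comeager set of vectors of $X_0$ have orbit distributionally near to $0$. Therefore the distributionally irregular vectors are dense in $X_0$, which contains $u$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{A gluing procedure}
Both counterexamples are assembled from finite-dimensional pieces. We work in continuous time, so that each piece can be slowed down at will.

\begin{defi}
Fix a function $\delta:(0,\infty)\to[0,\infty)$ with limit $0$ at infinity. A $\delta$\textbf{-model with gain} $\Gamma$ is a finite-dimensional normed space $Y$ with a continuous group of operators $(S_t:t\in\mathbb{R})$ such that:
\begin{enumerate}[label={\rm (\textsc{m}\arabic*)}]
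\item\label{M1} $\|S_t\|\to0$ as $t\to+\infty$;
\item\label{M2} for all $f\in Y$ and $R,\lambda>0$, the set $\{t\in[0,R]:\|S_tf\|>\lambda\|f\|\}$ has Lebesgue measure at most $\delta(\lambda)R$;
\item\label{M3} $\frac1R\int_0^R\|S_tf\|\,dt>\Gamma\|f\|$ for some $f\in Y$ and $R>0$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:glue}
Let $(Y_k:k\ge1)$ be $\delta$-models, for the same $\delta$, whose gains tend to infinity. Suppose that $X$ contains uniformly isomorphic copies of the spaces $Y_k$ which form a finite-dimensional decomposition of their closed span. Then there is an operator $T$ on $X$, with $T-I$ nuclear, which is mean Li--Yorke chaotic and not distributionally chaotic.
\end{prop}
\begin{proof}
Up to rescaling the argument of $\delta$ and the gains $\Gamma_k$ by a constant, we may assume that $Y_k\subseteq X$. Let $X_0$ be their closed span and $P_k:X_0\to Y_k$ be the coordinate projections. Fix $b\ge1$ which bounds the norms of all $P_k$ and of all tail projections $\sum_{j>k}P_j$. By the Hahn--Banach theorem, $P_k$ extends to a bounded operator $\tilde P_k:X\to Y_k$.

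Let $(S^k_t)$ be the group on $Y_k$, and set $n_0:=1$. Given $n_{k-1}$, choose $h_k>0$ so small that the operator $T_k:=S^k_{h_k}$ satisfies the following:
\begin{enumerate}[label={\rm (\alph*)}]
\item the nuclear norm of $(T_k-I)\tilde P_k$ is at most $2^{-k}$;
\item $\|T_k^n-I\|\le2^{-k}$ for all $n\le n_{k-1}$, and $\|S^k_t\|\le2$ for all $|t|\le h_k$;
\item $\frac1N\sum_{n<N}\|T_k^nf\|>\Gamma_k\|f\|$ for some $f\in Y_k$ and $N\ge1$.
\end{enumerate}
Condition (c) is obtained from \ref{M3} through Riemann sums. Then, using \ref{M1}, choose $n_k\ge2n_{k-1}$ such that $\|T_k^n\|\le2^{-k}$ for all $n\ge n_k$. Define
$$
T:=I+\sum\nolimits_k(T_k-I)\tilde P_k .
$$
Then $T-I$ is nuclear with range in $X_0$, and $T$ coincides with $T_k$ on $Y_k$. The restriction of $T$ to $X_0$ has a dense set of vectors with orbit convergent to $0$, and it is not absolutely Ces\`aro bounded by (c). Hence $T$ is mean Li--Yorke chaotic by \ref{B2}.

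Next, we show that this restriction is bounded in density. If $\|T_k^nf\|>2\lambda\|f\|$, then (b) gives $\|S^k_tf\|>\lambda\|f\|$ for all $t\in[nh_k,(n+1)h_k)$. By \ref{M2}, for all $f\in Y_k$ and $L\ge 1$,
\begin{equation}\label{eq:sample}
|\{n<L:\|T_k^nf\|>2\lambda\|f\|\}|\le\delta(\lambda)L .
\end{equation}
Fix $x\in X_0$ with $\|x\|\le1$. For $n\in[n_{k-1},n_k)$, we have
$$
\|T^nx-T_k^nP_kx\|\le\sum_{j<k}\|T_j^nP_jx\|+\sum_{j>k}\|(T_j^n-I)P_jx\|+\Big\|\sum_{j>k}P_jx\Big\|\le2b .
$$
By \eqref{eq:sample}, the number of $n<N$ with $\|T^nx\|>2b(1+\lambda)$ is at most
$$
\delta(\lambda)\sum_{k:\,n_{k-1}<N}\min\{N,n_k\}\le3\delta(\lambda)N ,
$$
as claimed.

Every $x\in X_0$ is the sum of a vector with orbit convergent to $0$ and an arbitrarily small vector of $X_0$. By boundedness in density, it follows that $\ud(\{n:\|T^nx\|\ge\varepsilon\})=0$ for all $x\in X_0$ and $\varepsilon>0$. Lastly, if $u\in X$ satisfies $\liminf_n\|T^nu\|=0$, then $u\in X_0$, because $u-T^nu\in X_0$ for all $n$. Therefore no vector satisfies \eqref{eq:DC}.
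\end{proof}

\subsection{Spaces without finite cotype}
Here the models come from the Hardy--Littlewood maximal function, which is of weak type $(1,1)$ and is not bounded on $L^1$.

\begin{thm}\label{thm:nocotype}
Suppose that $X$ does not have finite cotype. Then there is an operator $T$ on $X$, with $T-I$ nuclear, which is mean Li--Yorke chaotic and not distributionally chaotic.
\end{thm}
\begin{proof}
For $f\in L^1(0,\infty)$ and $t\ge0$, define
$$
\|f\|:=\sup_{L\ge1}\frac1L\int_0^L|f|\quad\text{ and }\quad S_tf:=f(\cdot+t).
$$
Note that $\|S_tf\|\le\|f\|_1$. Let $Y$ be the span of the functions $s\mapsto e^{-js}$, with $1\le j\le d$. On $Y$, the operators $S_t$ extend to a continuous group which satisfies \ref{M1}.

We check \ref{M2} with $\delta(\lambda)=2/\lambda$. We may assume that $\lambda\ge2$ and $\|f\|=1$. If $t\in[0,R]$ and $\|S_tf\|>\lambda$, there is $L\ge1$ such that $\lambda L<\int_t^{t+L}|f|\le t+L$. Hence $1\le L<t\le R$, and the one-sided maximal function of $f\one_{[0,2R]}$ exceeds $\lambda$ at $t$. By the one-sided maximal inequality of F.~Riesz, the set of such $t$ has measure at most $\lambda^{-1}\int_0^{2R}|f|\le2R/\lambda$.

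For \ref{M3}, let $g:=\one_{[R,R+1]}$. Then $\|g\|=1/(R+1)$ and $\|S_tg\|\ge1/(R+1-t)$ for $0\le t\le R$. The functions $e^{-js}$, with $j\ge1$, span a dense subspace of $L^1(0,\infty)$, as one sees by the substitution $z=e^{-s}$. Hence, if $d$ is large, there is $f\in Y$ with $\|f-g\|_1\le1/(R+1)$. Then
$$
\|f\|\le\frac2{R+1}\quad\text{ and }\quad\frac1R\int_0^R\|S_tf\|\,dt\ge\frac{\log(R+1)-1}{R+1}.
$$
Thus there are $\delta$-models $Y_k$ whose gains tend to infinity.

By the Maurey--Pisier theorem, a space without finite cotype contains almost isometric copies of $\ell_\infty^n$ for all $n$, see \cite[Chapter 14]{DJT}. Hence it contains a $2$-isomorphic copy of every finite-dimensional space. This applies to each closed finite-codimensional subspace of $X$. We finish with Mazur's construction of basic sequences. Having embedded $Y_1,\ldots,Y_{k-1}$, pick a closed finite-codimensional $X_k\subseteq X$ such that $\|y\|\le(1+2^{-k})\|y+z\|$ for all $y\in Y_1+\cdots+Y_{k-1}$ and $z\in X_k$, and embed $Y_k$ into $X_k$. The copies form a finite-dimensional decomposition of their closed span, and Proposition \ref{prop:glue} applies.
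\end{proof}

\subsection{A space of cotype $4$}
In view of the previous results, one could expect finite cotype to be the dividing line. This is not the case.

\begin{thm}\label{thm:cotype}
There is a separable reflexive Banach space of cotype $4$ which carries a mean Li--Yorke chaotic operator that is not distributionally chaotic.
\end{thm}

The construction combines a multiplicative cascade with an unconditional variant of the tree norm of James \cite{James}. Fix $G\ge1$, and let $\mathcal{T}$ be the tree of binary words of length at most $G$. A \emph{chain} is a set of pairwise comparable nodes. For $a\in\mathbb{R}^{\mathcal{T}}$, define
$$
\|a\|_J:=\sup\Big\{\Big(\sum\nolimits_i\Big(\sum\nolimits_{\nu\in C_i}|a_\nu|\Big)^3\Big)^{1/3}:\ (C_i)\text{ pairwise disjoint chains}\Big\}.
$$
On $\TT:=\mathbb{R}/\mathbb{Z}$, let $\psi_0$ and $\psi_1$ be the positive and the negative part of $\frac\pi2\sin(2\pi z)$. Each has mean $1/2$, and $\psi_0+\psi_1\le2$. Define continuous functions on $\TT^{\mathcal{T}}$ by
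$$
W_\emptyset:=1\quad\text{ and }\quad W_{\nu i}(z):=W_\nu(z)\psi_i(z_\nu)\quad(i=0,1).
$$
Thus $W_\nu$ depends only on the coordinates indexed by the strict ancestors of $\nu$. For $f\in L^1(\TT^{\mathcal{T}})$ and $t\in\TT^{\mathcal{T}}$, put
$$
a_\nu(f):=\int W_\nu|f|,\qquad\|f\|:=\|(a_\nu(f))_\nu\|_J,\qquad f_t:=f(\cdot-t).
$$
This is a lattice norm, equivalent to the $L^1$-norm, and $\|f\|_1\le\|f\|$.

\begin{lem}\label{lem:cotype}
The norm $\|\cdot\|$ has cotype $4$, with a constant independent of $G$.
\end{lem}
\begin{proof}
Subsets of chains are chains. Hence $\sum_i\|a^i\|_J^3\le\|\sum_ia^i\|_J^3$ for disjointly supported vectors $a^i$, also on the infinite binary tree. A Banach lattice with such a lower $3$-estimate is $4$-concave \cite[Theorem 1.f.7]{LT}. This means that $(\sum_i\|a^i\|_J^4)^{1/4}\le C\|(\sum_i|a^i|^4)^{1/4}\|_J$ for all finite families, and $C$ does not depend on $G$. By the inequalities of Minkowski and Khintchine,
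$$
\Big(\sum_i\|f_i\|^4\Big)^{1/4}\le C\Big\|\Big(\sum_i|f_i|^4\Big)^{1/4}\Big\|\le C'\Big\|\,\EE\Big|\sum_i\varepsilon_if_i\Big|\,\Big\|\le C'\,\EE\Big\|\sum_i\varepsilon_if_i\Big\|.\qedhere
$$
\end{proof}

The next lemma describes one step of the cascade: either the mass fluctuates, or it splits between the two children. Set $\Theta(x):=x+x^2/6$.

\begin{lem}\label{lem:step}
There are $\gamma\in(0,1/3]$ and $x_0\in(0,1]$ with the following property. Let $\sigma$ be a probability measure on $\TT$, let $t$ be uniformly distributed on $\TT$, and set $R_i:=\int\psi_i(z+t)\,d\sigma(z)$. Then, for all $x\in[0,x_0]$,
\begin{equation}\label{eq:step}
\EE\exp\big(-\Theta(xR_0)-\Theta(xR_1)\big)\ge\exp\big(-\Theta(x)+3\gamma x^2\big).
\end{equation}
\end{lem}
\begin{proof}
The variable $R:=R_0+R_1$ has mean $1$ and values in $[0,2]$. Let $v$ be its variance. The quantity $v+2\EE(R_0R_1)$ is a weak$^*$ continuous function of $\sigma$. It never vanishes: otherwise $R_0$ would be a continuous function on $\TT$ with values in $\{0,1\}$ and mean $1/2$. By compactness, it is bounded below by some $c>0$. Hence
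$$
\EE(R_0^2+R_1^2)=1+v-2\EE(R_0R_1)\le1-c+2v .
$$
Define
$$
\Delta:=\Theta(xR_0)+\Theta(xR_1)-\Theta(x)=x(R-1)+\frac{x^2}6(R_0^2+R_1^2-1).
$$
Then $\EE\Delta\le x^2(2v-c)/6$ and $\EE\Delta^2=x^2v+O(x^3)$, uniformly in $\sigma$. Since $e^{-\Delta}\ge1-\Delta+\Delta^2/3$ for $|\Delta|\le1$, we get $\EE e^{-\Delta}\ge1+cx^2/6-O(x^3)$ as $x\to0$. The conclusion follows.
\end{proof}

Note that \eqref{eq:step} holds also with $R_0=R_1=0$, because $\Theta(x)\ge x\ge3\gamma x^2$. This covers the leaves of $\mathcal{T}$ in the next proof.

\begin{lem}\label{lem:cascade}
Let $\mathcal{U}\subseteq\mathcal{T}$ be closed under taking descendants, and let $\mathcal{R}$ be the set of nodes of $\mathcal{U}$ without strict ancestors in $\mathcal{U}$. Let $t\in\TT^{\mathcal{T}}$ have independent uniform coordinates on $\mathcal{U}$ and fixed coordinates elsewhere. Fix $f$, and set $a_\nu:=a_\nu(f_t)$ and $m:=\sum_{\nu\in\mathcal{R}}a_\nu$. Then $m$ is not random and, for an absolute constant $C_0$,
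$$
\PP(\|a\one_{\mathcal{U}}\|_J>\Lambda m)\le C_0\Lambda^{-3/4}\quad\text{ for all }\Lambda>0.
$$
\end{lem}
\begin{proof}
The \emph{level} of $\nu\in\mathcal{U}$ is the number of its strict ancestors in $\mathcal{U}$. Let $\mathcal{F}_\ell$ be the $\sigma$-algebra generated by the coordinates $t_\nu$ of level less than $\ell$. If $\nu$ has level $\ell$, then $a_\nu=\int W_\nu(z+t)|f(z)|\,dz$ is $\mathcal{F}_\ell$-measurable. If $\nu$ is not a leaf, then $a_{\nu i}=a_\nu R_i$, where $R_i$ is as in Lemma \ref{lem:step}, for the variable $t_\nu$ and an $\mathcal{F}_\ell$-measurable $\sigma$. Indeed, if $a_\nu>0$, then $\sigma$ is the image of $a_\nu^{-1}W_\nu(z+t)|f(z)|\,dz$ under $z\mapsto z_\nu$. Given $\mathcal{F}_\ell$, the pairs $(R_0,R_1)$ attached to distinct nodes of level $\ell$ are independent.

Let $P$ be the largest sum of $a$ over a chain contained in $\mathcal{U}$.

\begin{claim}\label{claim:tail}
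There is an absolute constant $C_1$ such that, for all $\lambda>0$,
$$
\PP\Big(P>\lambda\ \text{ or }\ \sum\nolimits_{\nu\in\mathcal{U}}a_\nu^2>\lambda^2\Big)\le C_1m/\lambda .
$$
\end{claim}
\begin{proof}
We may assume that $m\le\gamma\lambda$. Let $\lambda_\nu$ be $\lambda$ minus the sum of $a$ over the strict ancestors of $\nu$ in $\mathcal{U}$, and put $x_\nu:=a_\nu/(\gamma\lambda_\nu)$. Let $\ell^*$ be the first level containing a node with $x_\nu>x_0/2$, or $\ell^*:=G+1$ if there is none. Before level $\ell^*$ we have $a_\nu\le\lambda_\nu/2$. Hence $\lambda_\nu>0$ up to and including level $\ell^*$.

Let $\nu$ have level $\ell<\ell^*$, and write $x:=x_\nu$. Then $x_{\nu i}=x'R_i$, where $x':=x/(1-\gamma x)\in[x,x_0]$. Since $x'-x=\gamma xx'$, we have $\Theta(x')\le\Theta(x)+2\gamma x'^2$. By \eqref{eq:step},
$$
\EE\big[\exp(-\Theta(x_{\nu0})-\Theta(x_{\nu1}))\,\big|\,\mathcal{F}_\ell\big]\ge\exp(-\Theta(x)+\gamma x^2),
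$$
where $x_{\nu0}=x_{\nu1}=0$ if $\nu$ is a leaf. It follows that the process
$$
Z_\ell:=\exp\Big(-\sum_{\text{level}(\nu)=\ell}\Theta(x_\nu)-\gamma\sum_{\text{level}(\nu)<\ell}x_\nu^2\Big),
$$
stopped at $\ell^*$, is a submartingale with values in $[0,1]$. Therefore
$$
\EE(1-Z_{\ell^*})\le1-Z_0\le\frac{2m}{\gamma\lambda}.
$$
If $\ell^*\le G$, then $Z_{\ell^*}\le e^{-x_0/2}$. If $\ell^*=G+1$, then $P\le\lambda$. In this case, $\sum_{\mathcal{U}}a_\nu^2>\lambda^2$ implies $\gamma\sum_{\mathcal{U}}x_\nu^2>1$, and again $Z_{\ell^*}\le e^{-x_0/2}$. The claim follows by Markov's inequality.
\end{proof}

If $m=0$, then $a$ vanishes on $\mathcal{U}$. Otherwise, assume by homogeneity that $m=1$. Let $P_\nu$ be the largest sum of $a$ over a chain in the subtree rooted at $\nu$. Telescoping the cubes of the tail sums along a chain $C$ gives $(\sum_Ca_\nu)^3\le3\sum_Ca_\nu P_\nu^2$. Hence
$$
\|a\one_{\mathcal{U}}\|_J^3\le3\sum\nolimits_{\nu\in\mathcal{U}}a_\nu P_\nu^2 .
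$$
Let $\nu$ have level $\ell$. Claim \ref{claim:tail}, applied conditionally to the subtree rooted at $\nu$, gives $\PP(P_\nu>s\,|\,\mathcal{F}_\ell)\le C_1a_\nu/s$ for all $s>0$. Thus $\EE[\min\{P_\nu,\lambda\}^2\,|\,\mathcal{F}_\ell]\le2C_1\lambda a_\nu$.

Let $\chi_\nu$ be the indicator of the event that the sum of the squares of $a$ over the levels up to $\ell$ is at most $\lambda^2$. Then $\chi_\nu$ is $\mathcal{F}_\ell$-measurable and $\sum_\nu\chi_\nu a_\nu^2\le\lambda^2$, so that
$$
\EE\sum\nolimits_{\nu\in\mathcal{U}}\chi_\nu a_\nu\min\{P_\nu,\lambda\}^2\le2C_1\lambda^3 .
$$
Outside the event of Claim \ref{claim:tail}, we have $\chi_\nu=1$ and $P_\nu\le\lambda$ for all $\nu\in\mathcal{U}$. Therefore
$$
\PP(\|a\one_{\mathcal{U}}\|_J>\Lambda)\le C_1/\lambda+6C_1\lambda^3/\Lambda^3 .
$$
It is enough to choose $\lambda=\Lambda^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotype}]
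We construct $\delta$-models $Y_G$, for a fixed $\delta$, whose norms are those defined above and whose gains tend to infinity. By Lemma \ref{lem:cotype} and the inequalities of Minkowski and Kahane, their $\ell^2$-sum has cotype $4$. It is separable and reflexive, so Proposition \ref{prop:glue} will complete the proof.

\emph{The space.} Let $t$ be uniformly distributed on $\TT^{\mathcal{T}}$. Since $\psi_0\psi_1=0$, at most one word $\nu$ of each length has $W_\nu(t)\ne0$. Hence the process $M_\ell:=\max_{|\nu|=\ell}W_\nu(t)$ is distributed as the partial products of independent copies of the nonconstant variable $\psi_0+\psi_1$, which has mean $1$. The infinite sequence of such products tends to $0$ almost surely and has constant mean $1$, so its supremum is not integrable. Consequently, $\Gamma_G:=\EE\max_{\ell\le G}M_\ell\to\infty$ as $G\to\infty$.

Let $f^*$ be a product of Fej\'er kernels. As its degree grows, $a_\nu(f^*_t)\to W_\nu(t)$ uniformly in $t$. Since $W_\nu(0)=0$ for all $\nu\ne\emptyset$, we can fix the degree so that
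\begin{equation}\label{eq:fejer}
\|f^*\|_1=1,\qquad\|f^*\|\le2,\qquad\EE\|f^*_t\|\ge\Gamma_G-1 .
\end{equation}
Let $Y_G$ be the space of trigonometric polynomials of at most this degree in each variable, with the norm $\|\cdot\|$.

\emph{The group.} Enumerate $\mathcal{T}$ as $\nu_1,\ldots,\nu_d$ in post-order, so that every subtree occupies consecutive indices and ends with its root. Write $t_i:=t_{\nu_i}$. Since the functions $W_\nu$ are uniformly continuous, there is an integer $B\ge2$ such that, for all $f$,
\begin{equation}\label{eq:close}
\big|\|f_t\|-\|f_{t'}\|\big|\le\|f\|_1\quad\text{ whenever }\ \max\nolimits_i\mathrm{dist}(t_i,t'_i)\le1/B .
\end{equation}
Define $t(s):=(sB^{-i}\bmod 1)_{i\le d}$ and $S_sf:=e^{-s/B^d}f_{t(s)}$. Then \ref{M1} holds.

For $s\ge0$, let $c_i$ be the digit of $B^{i-1}$ in the expansion of $s$ in base $B$. Then $t(s)_i\in[c_i/B,(c_i+1)/B)$. Let $(U_i)$ be independent and uniform on $[0,1)$, and independent of $s$. If $s$ is uniform on $[0,B^d)$, the variables $(c_i+U_i)/B$, with $i\le d$, are independent and uniform on $\TT$. By \eqref{eq:fejer} and \eqref{eq:close}, the average of $\|S_sf^*\|$ over $[0,B^d]$ is at least $(\Gamma_G-2)/e$. This gives \ref{M3}, with gains tending to infinity.

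\emph{Verification of \ref{M2}.} Fix $f\in Y_G$ and $R>0$. If $R<1$, then $\|S_sf\|\le2\|f\|$ on $[0,R]$ by \eqref{eq:close}. Otherwise, let $j\le d$ be the largest index with $B^{j-1}\le R$. Let $s$ be uniform on $[0,R')$, where $R':=\lceil R/B^{j-1}\rceil B^{j-1}\le2R$. Define
$$
t'_i:=(c_i+U_i)/B\ \text{ for }i<j,\qquad t'_j:=c_j/B,\qquad t'_i:=0\ \text{ for }i>j .
$$
If $j<d$, then $s<B^j$, so that $c_i=0$ for $i>j$. Hence $t'$ is within $1/B$ of $t(s)$ in each coordinate. In addition, given $t'_j$, the coordinates $t'_i$ with $i<j$ are independent and uniform.

The set $\mathcal{U}:=\{\nu_i:i<j\}$ is closed under taking descendants. If $\nu\notin\mathcal{U}$, then its strict ancestors have index greater than $j$, so that $a_\nu(f_{t'})=a_\nu(f)$. Let $\mathcal{R}$ and $m$ be as in Lemma \ref{lem:cascade}. The parent of a node of $\mathcal{R}$ has index at least $j$, and its subtree contains an index less than $j$. Hence this subtree contains $\nu_j$. It follows that all these parents lie in the chain $C$ formed by $\nu_j$ and its ancestors, and $C\cap\mathcal{U}=\emptyset$. Since $\psi_0+\psi_1\le2$, we obtain
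$$
m\le2\sum\nolimits_{\nu\in C}a_\nu(f)\le2\|f\| .
$$
Apply Lemma \ref{lem:cascade} conditionally on $t'_j$. Outside an event of probability at most $C_0\Lambda^{-3/4}$, we have
$$
\|S_sf\|\le\|f_{t'}\|+\|f\|_1\le\|f\|+\Lambda m+\|f\|_1\le(2+2\Lambda)\|f\| .
$$
Thus the set $\{s\in[0,R]:\|S_sf\|>(2+2\Lambda)\|f\|\}$ has measure at most $2C_0\Lambda^{-3/4}R$. This is \ref{M2}, with a function $\delta$ which does not depend on $G$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:Lp} combines the cotype of $L^p$ with the concavity in Lemma \ref{lem:concave}. Theorem \ref{thm:cotype} shows that finite cotype alone is not enough. Our results do not decide the problem for $\ell^2(\ell^1)$ or for the trace class.
\end{rmk}

\end{document}
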